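\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\supp{\operatorname{supp}}
\newcommand\cS{\mathcal S}
\newcommand\cG{\mathcal G}
\newcommand\Grc{\mathcal G_{\mathrm{rc}}}
\newcommand\PL{\mathsf P_{\mathrm L}}
\newcommand\mul{\mu_{\mathrm L}}
\newcommand\mur{\mu_{\mathrm R}}

\begin{document}

\title[Limits of interval orders and semiorders]
{A short proof of the unique representation of interval order and semiorder limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson proved that each limit of finite interval orders comes from exactly one
member of an explicit class of distributions of random intervals, and each
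limit of finite semiorders from exactly one distribution function $g$ on
$[0,1]$ with $g(x)\ge x$. We give short, self-contained proofs. The new step
is the uniqueness argument for interval orders: the densities of double stars
are the moments of a measure on the unit square, and this measure yields the
distribution of the interval by linear interpolation. It follows that double
stars suffice to test convergence of interval orders.
\end{abstract}

\maketitle

\section{Introduction and main results}

Limits of posets were introduced by Brightwell and Georgiou \cite{BG}, and
Janson \cite{Jposet} developed their theory on the model of dense graph limits
\cite{LS,BCLSV}. A poset limit usually has many representations, but Janson
\cite{J} showed that for two classical families a canonical one exists. A limit
of interval orders is given by a random interval $[L,R]\subseteq[0,1]$, whose
law is unique if we require $L$ to be uniform and, within each gap of the
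support of $R$, independent of $R$. A limit of semiorders is given by
$[U,g(U)]$, with $U$ uniform, for a unique right-continuous increasing $g$
with $g(x)\ge x$. Our aim is a simpler proof of these results, which are
stated precisely in Theorems \ref{Tunique} and~\ref{Tsemi}.

Most of the work in \cite{J} goes into uniqueness for interval orders. There
one samples an infinite random poset and recovers from it, by repeated use of
the law of large numbers, the right endpoint and a rounded left endpoint of
every interval. Three rounding maps are then compared with each other and with
a projection onto the canonical measures
\cite[Lemmas 4.3, 4.4, 4.6 and Theorem 4.5]{J}. We never recover individual
left endpoints. Instead we observe that the limit determines the joint moments
of the \emph{right} endpoints of two comparable intervals
(Section~\ref{Sstars}). This gives the distribution function of $(L,R)$ outside
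the gaps, and in the gaps it is affine by assumption (Section~\ref{Sinterval}).
The argument also yields a convergence criterion, Corollary~\ref{Cconv}. We do
not know of an earlier alternative to the uniqueness proof in \cite{J}.

The other ingredients are known, and we prove them here in full. Existence
comes from the compactness argument used by Diaconis, Holmes and Janson
\cite{DHJinterval} for interval graphs and sketched in \cite{J} for interval
orders. (For another approach in the graph case, see \cite[Section 7.4]{CR}.)
Averaging over gaps is taken from \cite{J}. Stars are used to compute moments
of degrees in \cite{DHJthreshold,J}, and general trees are related to iterated
degrees in \cite{GR}. For semiorders (Section~\ref{Ssemi}) our change is
smaller: we pass to the limit directly in the increasing functions, which
avoids the analysis in \cite{J} of the support of a limiting measure.

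\section{Preliminaries}\label{Sprel}

Posets are finite and non-empty, with strict order $\prec$. Let $t(Q,P)$ be the
probability that a uniformly random map $\varphi:Q\to P$ satisfies
$\varphi(i)\prec\varphi(j)$ whenever $i\prec j$. A sequence $P_n$ with
$|P_n|\to\infty$ \emph{converges} if $t(Q,P_n)$ has a limit for each poset $Q$.
We identify the \emph{poset limit} $\Pi$ with the family of numbers
$t(Q,\Pi):=\lim_n t(Q,P_n)$. By a diagonal argument, every sequence with
$|P_n|\to\infty$ has a convergent subsequence.

We write $[n]:=\{1,\dots,n\}$, $\lambda$ for Lebesgue measure on $[0,1]$, and
$U$ for a random variable with law $\lambda$. ``Increasing'' is meant in the
weak sense. We use the following textbook facts; see \cite{Bill} for the first
two. The probability measures on a compact metric space form a sequentially
compact set under weak convergence. Weak convergence passes to finite products
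of such measures, and implies convergence on sets whose boundary is null for
the limit. Finally, by the Weierstrass approximation theorem, a finite measure
on $[0,1]$ or $[0,1]^2$ is determined by its moments.

Regard a point of $\cS:=\{(x,y):0\le x\le y\le1\}$ as the interval $[x,y]$. A
list $(x_i,y_i)_{i\in[n]}$ in $\cS$ defines a poset on $[n]$ by
$i\prec j\iff y_i<x_j$. Given a probability measure $\mu$ on $\cS$, we let
$(L,R)$ and $(L_i,R_i)$ be independent random intervals with law $\mu$, and
$P(n,\mu)$ the poset defined by $(L_i,R_i)_{i\in[n]}$. The laws of $L$ and $R$
are denoted by $\mul$ and $\mur$, and $\PL$ is the set of all $\mu$ with
$\mul=\lambda$. Put
\begin{equation}\label{tmu}
t(Q,\mu):=\P(R_i<L_j\text{ whenever }i\prec j\text{ in }Q).
\end{equation}
The next lemma is standard; cf.\ \cite{Jposet,DHJinterval}.

\begin{lemma}\label{Llimit}
Let $\mu$ be a probability measure on $\cS$.
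\begin{enumerate}
\item[(i)] There is a poset limit $\Pi_\mu$ with $t(Q,\Pi_\mu)=t(Q,\mu)$ for
all $Q$, and $P(n^2,\mu)\to\Pi_\mu$ a.s.
\item[(ii)] Let $P_n$ be defined by a list of intervals with empirical
distribution $\mu_n$. If $|P_n|\to\infty$ and $\mu_n\to\mu\in\PL$ weakly, then
$P_n\to\Pi_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variable $t(Q,P(n,\mu))$ is an average of indicators, one for each map
$Q\to[n]$. An injective map gives mean $t(Q,\mu)$, and maps with disjoint
images give independent indicators. So the average has mean $t(Q,\mu)+O(1/n)$
and variance $O(1/n)$. Apply Chebyshev's inequality and the Borel--Cantelli
lemma along the squares, for each of the countably many $Q$.

(ii) We have $t(Q,P_n)=t(Q,\mu_n)$. The boundary in $\cS^{|Q|}$ of the event
in \eqref{tmu} is covered by the events $R_i=L_j$ with $i\ne j$, which are null
because $\mul$ has no atoms. Hence $t(Q,\mu_n)\to t(Q,\mu)$.
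\end{proof}

\section{Stars and double stars}\label{Sstars}

Let $d_-(x)$ and $d_+(x)$ count the predecessors and successors of $x\in P$,
and let $\nu_\pm(P)$ be the law of $d_\pm(X)/|P|$ for $X$ uniform in $P$. The
$k$th moment of this law is $t(Q_k^\pm,P)$, where the \emph{star} $Q_k^+$
[$Q_k^-$] has one point below [above] an antichain of $k$ points. Thus
$P_n\to\Pi$ implies that $\nu_\pm(P_n)$ converges weakly to the law
$\nu_\pm(\Pi)$ with moments $t(Q_k^\pm,\Pi)$, as in \cite[Lemma 3.1]{J}.

Let $\mu\in\PL$. A fixed interval $[x,y]$ precedes $[L,R]$ with probability
$1-y$, and follows it with probability $\mur[0,x)$. Conditioning in
\eqref{tmu} on the centre of a star, we find that
\begin{equation}\label{nu}
1-R\ \text{ has law }\nu_+(\Pi_\mu),\qquad
\mur[0,L)\ \text{ has law }\nu_-(\Pi_\mu).
\end{equation}

For $j,k\ge0$, the \emph{double star} $T_{jk}$ is the poset on $j+k+2$ points
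generated by the relations
\[
1\prec2,\qquad 1\prec u_1,\dots,u_j,\qquad 2\prec v_1,\dots,v_k.
\]
By transitivity, only these relations need to be checked in \eqref{tmu}.
Conditioning on the intervals of $1$ and $2$ gives
\begin{equation}\label{key}
t(T_{jk},\mu)=\E\bigl[(1-R_1)^j(1-R_2)^k\,\mathbf 1\{R_1<L_2\}\bigr].
\end{equation}
Define the closed set $K_\mu:=\supp(\mur)\cup\{0,1\}$.

\begin{lemma}\label{Lkey}
For $\mu\in\PL$, the numbers $t(T_{jk},\mu)$, $j,k\ge0$, determine $\mur$ and
the values
\[
\Phi_B(x):=\P(L>x,\ R\in B)
\]
for all $x\in K_\mu$ and all Borel sets $B\subseteq[0,1]$.
\end{lemma}

\begin{proof}
They determine $\mur$, since $t(T_{j0},\mu)=\E(1-R)^{j+1}$. By \eqref{key},
they also determine the moments of the finite measure on $[0,1]^2$ given by
\[
A\times B\ \mapsto\ \P(R_1\in A,\ R_2\in B,\ R_1<L_2)
=\int_A\Phi_B(x)\,d\mur(x),
\]
and hence this measure itself. So for each $B$ they determine $\Phi_B$ up to a
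$\mur$-null set. But $\Phi_B$ is continuous, because $L$ has no atoms, and
continuous functions that agree $\mur$-a.e.\ agree on $\supp(\mur)$. Finally,
$\Phi_B(0)=\mur(B)$ and $\Phi_B(1)=0$.
\end{proof}

\section{Interval orders}\label{Sinterval}

A poset $P$ is an \emph{interval order} if its points can be assigned real
intervals so that $x\prec y$ exactly when the interval of $x$ is wholly to the
left of that of $y$. Limits of such posets are \emph{interval order limits}.

We recall a classical normal form; cf.\ \cite{Fishburn,Bogart}. The set $D(x)$
of predecessors of $x$ grows with the left end of the interval of $x$. We may
therefore label $P$ by $[N]$, where $N=|P|$, so that
\begin{equation}\label{chain}
D(1)\subseteq D(2)\subseteq\dots\subseteq D(N).
\end{equation}
For any such labelling, the successors of $i$ form a final segment of $[N]$
that does not contain $i$. Hence, with $r_i:=N-d_+(i)$,
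\begin{equation}\label{stair}
i\le r_i\le N\qquad\text{and}\qquad i\prec j\iff r_i<j.
\end{equation}
Thus $P$ is defined by the intervals $[i/N,r_i/N]$. Let $\mu_P$ be their
empirical distribution.

\begin{theorem}[{\cite[Theorem 4.1]{J}}]\label{Texist}
Each $\Pi_\mu$ is an interval order limit. Each interval order limit equals
$\Pi_\mu$ for some $\mu$ with $\mul=\lambda$, and also for some $\mu$ with
$\mur=\lambda$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{Llimit}(i). If interval orders $P_n$
converge to $\Pi$, pass to a subsequence along which $\mu_{P_n}$ has a weak
limit $\mu$. The left endpoints are evenly spaced, so $\mul=\lambda$, and
$\Pi=\Pi_\mu$ by Lemma \ref{Llimit}(ii). To get $\mur=\lambda$ instead, apply
this to the reversed orders and reflect $[0,1]$.
\end{proof}

Call the components of $[0,1]\setminus K_\mu$ the \emph{gaps} of $\mu$. They
are the maximal open subintervals of $(0,1)$ that are $\mur$-null. Let $\PL^*$
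consist of those $\mu\in\PL$ whose restriction to $(a,b)\times[0,1]$ has the
form $\lambda\times\nu_{a,b}$ for every gap $(a,b)$. This is the class in
\cite{J}, where the condition is imposed on all $\mur$-null open intervals,
since each of these lies in a gap.

\begin{theorem}[{\cite[Theorem 4.7]{J}}]\label{Tunique}
Every interval order limit equals $\Pi_\mu$ for exactly one $\mu\in\PL^*$.
Thus $\mu\mapsto\Pi_\mu$ is a bijection between $\PL^*$ and the interval order
limits.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $\mu\in\PL^*$. By Lemma \ref{Lkey}, $\Pi_\mu$ determines
$K_\mu$ and the restriction of each $\Phi_B$ to $K_\mu$. On a gap $(a,b)$ the
continuous function $\Phi_B$ is affine, by the product form of $\mu$, so it is
determined by its values at $a,b\in K_\mu$. Hence $\Pi_\mu$ determines
$\P(L>x,\ R\in B)$ for all $x$ and $B$, and therefore $\mu$.

\emph{Existence.} By Theorem \ref{Texist}, the limit is $\Pi_\mu$ for some
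$\mu\in\PL$. Take $V$ uniform on $(0,1)$ and independent of $(L,R)$. Put
$L^*:=a+(b-a)V$ if $L$ lies in the gap $(a,b)$, and $L^*:=L$ if $L\in K_\mu$.
Then $L^*$ is again uniform, and
\begin{equation}\label{same}
y<L^*\iff y<L\qquad\text{for all }y\in K_\mu.
\end{equation}
Right endpoints lie in $K_\mu$ a.s. Taking $y=R$ in \eqref{same} gives
$L^*\le R$, so the law $\mu^*$ of $(L^*,R)$ belongs to $\PL$. For independent
copies, \eqref{same} gives $R_i<L_j^*\iff R_i<L_j$ a.s., so
$\Pi_{\mu^*}=\Pi_\mu$ by \eqref{tmu}. Finally, $\mu^*$ has the same gaps as
$\mu$, and conditionally on lying in a given gap, $L^*$ is uniform there and
independent of $R$. Thus $\mu^*\in\PL^*$.
\end{proof}

\begin{remark}
The equivalence criterion \cite[Theorem 4.5]{J}, from which the theorem was
originally derived, now follows from it. For $\mu\in\PL$, let $\mu^-$
[$\mu^+$] be the law of $(L,R)$ after $L$, if it lies in a gap, has been moved
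to the left [right] end of that gap. The measures $\mu^*$, $\mu^-$, $\mu^+$
all have right marginal $\mur$, so each determines the gaps. We have
$\mu^\pm=(\mu^*)^\pm$. Conversely, since $L$ a.s.\ avoids the ends of the gaps,
we obtain $\mu^*$ from $\mu^-$ [$\mu^+$] by replacing a first coordinate at the
left [right] end of a gap by an independent uniform point of that gap. Hence,
for $\mu_1,\mu_2\in\PL$,
\[
\Pi_{\mu_1}=\Pi_{\mu_2}\iff\mu_1^*=\mu_2^*
\iff\mu_1^-=\mu_2^-\iff\mu_1^+=\mu_2^+.
\]
\end{remark}

The uniqueness proof used only double stars, so it gives a little more.

\begin{corollary}\label{Cconv}
A sequence of interval orders $P_n$ with $|P_n|\to\infty$ converges if and only
if $t(T_{jk},P_n)$ converges for all $j,k\ge0$.
\end{corollary}

\begin{proof}
Necessity is clear. If these densities converge, then all subsequential limits
$\Pi_\mu$, $\mu\in\PL^*$, have the same values $t(T_{jk},\mu)$. By Lemma
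\ref{Lkey} and the interpolation above, they have the same $\mu$.
\end{proof}

\section{Semiorders}\label{Ssemi}

Write $\mathbf a+\mathbf b$ for the disjoint union of two mutually incomparable
chains with $a$ and $b$ points. A \emph{semiorder} is a poset with no induced
$\mathbf2+\mathbf2$ or $\mathbf3+\mathbf1$, and limits of semiorders are
\emph{semiorder limits}. By transitivity, two relations $u\prec x$ and
$v\prec y$ form an induced $\mathbf2+\mathbf2$ exactly when $u\notin D(y)$ and
$v\notin D(x)$. So a poset has no induced $\mathbf2+\mathbf2$ if and only if it
has a labelling satisfying \eqref{chain}. The following refinement is also
classical; cf.\ \cite{Fishburn}.

\begin{lemma}\label{Lmono}
A semiorder can be labelled so that \eqref{stair} holds with
$r_1\le\dots\le r_N$.
\end{lemma}

\begin{proof}
Label as in \eqref{chain}, listing points with the same predecessors in order
of decreasing $d_+$. Suppose that $i<j$ and $r_i>r_j$. Then $D(i)\ne D(j)$, so
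some $u$ has $u\prec j$ and $u\not\prec i$. The point $v:=r_i$ has $j\prec v$
and $i\not\prec v$. By transitivity, $i$ is incomparable with each point of the
chain $u\prec j\prec v$, which gives an induced $\mathbf3+\mathbf1$.
\end{proof}

Let $\cG$ be the class of increasing $g:[0,1]\to[0,1]$ with $g(x)\ge x$ for all
$x$, and $\Grc$ the subclass of right-continuous ones. For $g\in\cG$, let
$\mu_g\in\PL$ be the law of $(U,g(U))$, and put $\Pi_g:=\Pi_{\mu_g}$.

\begin{theorem}[{\cite[Theorem 5.7]{J}}]\label{Tsemi}
Each $\Pi_g$, $g\in\cG$, is a semiorder limit, and each semiorder limit $\Pi$
is $\Pi_g$ for exactly one $g\in\Grc$. In terms of the distribution functions
$F_\pm$ of $\nu_\pm(\Pi)$, this $g$ is given by
\begin{equation}\label{g}
g(x)=F_-(x)=\max\{s\in[0,1]:F_+(1-s)\ge1-x\}.
\end{equation}
\end{theorem}

\begin{proof}
The interval order $P(n,\mu_g)$ has no induced $\mathbf2+\mathbf2$. Suppose
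that $u\prec j\prec v$ in it, and let $i$ be another point. If $L_i\ge L_j$,
then $u\prec i$; otherwise $R_i\le R_j$ and $i\prec v$. So there is no induced
$\mathbf3+\mathbf1$ either, and $\Pi_g$ is a semiorder limit by Lemma
\ref{Llimit}(i).

\emph{Existence.} Let $P_n\to\Pi$, with $P_n$ a semiorder on $N=N(n)$ points
labelled as in Lemma \ref{Lmono}. Define $g_n\in\Grc$ by $g_n(x):=r_i/N$ for
$(i-1)/N\le x<i/N$, and $g_n(1):=1$. These are distribution functions of
probability measures on $[0,1]$. By weak compactness, a subsequence converges
outside a countable set to another such distribution function $g$.
Right-continuity gives $g(x)\ge x$ everywhere, so $g\in\Grc$. Now $\mu_{P_n}$
is the law of $(\lceil NU\rceil/N,\,g_n(U))$, which tends a.s.\ to $(U,g(U))$
along the subsequence. By Lemma \ref{Llimit}(ii), $\Pi=\Pi_g$.

\emph{Uniqueness.} It suffices to prove \eqref{g} whenever $\Pi=\Pi_g$ with
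$g\in\Grc$; the calculation is that of \cite[Lemma 5.5]{J}. For $s\in[0,1]$,
put
\[
h(s):=\lambda\{y:g(y)<s\}=\min\{y:g(y)\ge s\},
\]
so that $h(s)\le x\iff s\le g(x)$. By \eqref{nu},
\[
F_-(x)=\P(h(U)\le x)=g(x),\qquad F_+(1-s)=\P(g(U)\ge s)=1-h(s).
\]
In particular $F_+(1-s)\ge1-x\iff s\le g(x)$, and \eqref{g} follows.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.12]{J}}]
For semiorders $P_n$ with $|P_n|\to\infty$, convergence of any one of the
sequences $P_n$, $\nu_-(P_n)$, $\nu_+(P_n)$ implies convergence of the other
two. The limits are related by \eqref{g}.
\end{corollary}

\begin{proof}
If $P_n\to\Pi$, then $\nu_\pm(P_n)\to\nu_\pm(\Pi)$ by Section \ref{Sstars}. If
$\nu_-(P_n)$ or $\nu_+(P_n)$ converges, then \eqref{g} shows that all
subsequential limits of $P_n$ coincide.
\end{proof}

\end{document}
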